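\documentclass{amsart}
\usepackage{a4wide,amssymb}

\def\AA{{\mathcal A}}\def\BB{{\mathcal B}}\def\CC{{\mathcal C}}
\def\DD{{\mathcal D}}\def\HH{{\mathcal H}}\def\NN{{\mathcal N}}
\def\bZ{{\mathbb Z}}\def\bN{{\mathbb N}}
\def\Hom{\operatorname{Hom}}\def\Ext{\operatorname{Ext}}\def\End{\operatorname{End}}
\def\RHom{\operatorname{RHom}}\def\rep{\operatorname{rep}}\def\rad{\operatorname{rad}}
\def\Fac{\operatorname{Fac}}\def\Sub{\operatorname{Sub}}
\def\t{\tau}\def\la{\langle}\def\ra{\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\title{Hereditary Categories with Serre Duality and a Projective Object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field and $\AA$ a connected $k$-linear Ext-finite hereditary category with Serre duality. We show that if $\AA$ has a nonzero projective object, then $\AA$ is derived equivalent to the category of representations of a strongly locally finite thread quiver. This was known when $\AA$ is generated by its preprojective objects. To remove that hypothesis, we prove that every finite partial section of $D^b\AA$ can be enlarged so as to generate any given object.
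\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\AA$ be an abelian Ext-finite hereditary category with Serre duality, linear over an algebraically closed field $k$. An indecomposable object of $D^b\AA$ is \emph{directing} if it lies on no cycle of nonzero noninvertible morphisms between indecomposables. Indecomposable projective objects are directing. A \emph{strongly locally finite thread quiver} \cite{Thread} is obtained from a locally finite quiver without infinite or cyclic oriented paths by replacing some arrows with ordered sets $\bN\cdot(T\times\bZ)\cdot(-\bN)$, where $T$ is linearly ordered. We write $\rep_kQ$ for its finitely presented representations.

Our main result is the following (Theorem \ref{theorem:Thread} in the text).

\begin{theorem}\label{theorem:Introduction}
If $\AA$ is connected, then the following are equivalent.
\begin{itemize}
\item $\AA$ is derived equivalent to a hereditary category with a nonzero projective object.
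\item $D^b\AA$ has a directing object.
\item $\AA$ is derived equivalent to $\rep_kQ$ for a strongly locally finite thread quiver $Q$.
\end{itemize}
\end{theorem}

In \cite{Quiver}, Berg and van Roosmalen showed that $\AA$ is derived equivalent to the representations of a strongly locally finite quiver under two hypotheses: the connecting component generates $D^b\AA$, and it is generalized standard. In \cite{Preprojectives} they removed the second hypothesis by allowing thread quivers. This is the strongest earlier result we know of, and it still assumes that $\AA$ is generated by preprojectives. Without that assumption, the conclusion was known when $\AA$ is noetherian \cite{ReVdB,Quiver}, has a tilting object \cite{HaRe}, is directed \cite{Directed}, or is numerically finite \cite{Numerical}. Theorem \ref{theorem:Introduction} needs none of these conditions. It reduces the classification of hereditary categories with Serre duality to those without directing objects, which we do not treat.

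For a large class of quivers, both hypotheses of \cite{Quiver} turn out to be automatic (Corollary \ref{corollary:NoTails} in the text). A \emph{tail} of a quiver is an infinite line of vertices of valency two.

\begin{theorem}
Let $\AA$ be connected. If the quiver of projectives of $\AA$ has a component $Q$ without tails, then $\AA$ is derived equivalent to $\rep_k(Q')^\circ$ for a strongly locally finite section $Q'$ of $\bZ Q$.
\end{theorem}

Both results follow from a finiteness statement (Theorem \ref{theorem:Main} in the text). A \emph{partial section} is a set of indecomposables which are simultaneously projective in some hereditary heart of $D^b\AA$.

\begin{theorem}
Let $\AA$ be connected and let $F$ be a nonempty finite partial section. Every object of $D^b\AA$ lies in the thick subcategory generated by some finite partial section containing $F$.
\end{theorem}

The proof considers a minimal counterexample $X$. Passing to perpendicular categories, kernels and cokernels, we arrange that $\Hom(X,\t^jX)=0$ for many $j>0$. Then $X$ is directing, or behaves like an interval in a long linear quiver, or is orthogonal to many of its translates. The last case is the central one. There, a computation with the Euler form shows that $X$ is built from directing objects.

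Light cone distances and their relation to hereditary hearts are taken from \cite{Quiver,Preprojectives}. The descent through kernels and cokernels is modelled on van Roosmalen's proof that exceptional or $1$-spherical objects exist \cite{Numerical}. Lemma \ref{lemma:Expansion} is a form of the expansions of Chen and Krause \cite{ChKr}. We use the classification of \cite{Thread}, but not the main theorem of \cite{Preprojectives}.

\section{Preliminaries}

\subsection{Hearts}
Throughout, $\DD=D^b\AA$ with $\AA$ essentially small and as above, but not necessarily connected. The Serre functor is $\t[1]$. We write $\hom=\dim\Hom$, $\chi$ for the Euler form, and
$$q(X)=\chi(X,X),\qquad (X,Y)=\chi(X,Y)+\chi(Y,X),\qquad h_j(X)=\hom(X,\t^jX).$$
We write $X\perp Y$ if $\RHom(X,Y)=0$, and $\la-\ra$ for thick closure. The connected summands of $\DD$ are its \emph{blocks}. A \emph{path} $X\leadsto Y$ is a sequence of indecomposables in which each step is a nonzero morphism or the suspension. An object $X$ is directing if and only if there is no path $\t^{-1}X\leadsto X$ \cite{Preprojectives}.

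By a \emph{heart} we mean the heart $\HH$ of a bounded split $t$-structure. It is hereditary, and $D^b\HH\cong\DD$. Hearts correspond to classes $\bigcup_{i\geq0}\HH[i]$ which are closed under successors and are nonzero and proper in each block \cite{Preprojectives}. Objects of $\HH[i]$ have \emph{degree} $i$. On $\HH$, the functor $H^0\t$ is left exact and $\t^-=H^0\t^{-1}$ is right exact. An indecomposable $P\in\HH$ is projective if and only if $\t P$ has degree $-1$; then $\t P[1]$ is the injective hull of its simple top. An indecomposable is \emph{regular} in $\HH$ if the degree is constant on its $\t$-orbit, and \emph{transjective} otherwise.

A directing object is projective in some heart. Its Auslander-Reiten component is $\bZ Q$, where $Q$ is a component of the quiver of projectives and is locally finite \cite{ReVdB,Quiver}. We say the component has \emph{type} $A_\infty$, $A^\infty_\infty$ or $D_\infty$ if $Q$ has that graph, is \emph{finite} if $Q$ is finite, and is \emph{wild} otherwise. A finite component generates a block, whose directing objects all lie in suspensions of that component. A function $\delta\geq0$ on $Q$ is \emph{additive} if $2\delta(x)$ is the sum of the values at the neighbors of $x$. If $\delta\neq0$, then $Q$ is Euclidean, or $A_\infty$ with $\delta$ linear, or $A_\infty^\infty$ or $D_\infty$ with $\delta$ bounded \cite{HPR}.

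We use two standard facts. First, if $X,Y\in\HH$ are indecomposable and $\Ext^1(Y,X)=0$, then a nonzero map $X\to Y$ is a monomorphism or an epimorphism \cite[Lemma 4.1]{HaRi}. In particular, rigid indecomposables are exceptional. Second, let $\pi:X\to C$ be the cokernel of an irreducible monomorphism. Then $C$ is indecomposable, and any map $Y\to C$ either factors through $\pi$ or is an epimorphism \cite[V.5]{ARS}. The first fact gives the following lemma.

\begin{lemma}\label{lemma:Square}
Let $Y$ be indecomposable with $\t^iY\in\HH$ for $0\leq i\leq2j$. If $h_{j+1}(Y)=0$, then every nonzero $f:Y\to\t^jY$ is a monomorphism or an epimorphism, and so $\t^jf\circ f\neq0$.
\end{lemma}

We write $\Sub T$ and $\Fac T$ for the subobjects and quotients of finite sums of copies of $T$.

\begin{lemma}\label{lemma:Fac}
Let $T\in\HH$ be rigid. If $H^0\t T\in\Sub T$, then $\Sub T$ is closed under predecessors in $\HH$. If $\t^-T\in\Fac T$, then $\Fac T$ is closed under successors in $\HH$. In both cases the summands of $T$ are directing.
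\end{lemma}

\begin{proof}
We prove the first case. Let $Y$ be indecomposable with $\Hom(Y,T)\neq0$, and let $K$ and $J$ be the kernel and image of the universal map $Y\to T^b$. Since $\Ext^1(J,T)=0$, we have $\Hom(K,T)=0$. Since $H^0\t J\in\Sub T$, Serre duality gives $\Ext^1(J,K)=0$. Hence $K=0$. The last claim follows from $\Hom(\t^{-1}T,T)=0$.
\end{proof}

\subsection{Perpendicular categories}
If $\BB$ is the right perpendicular category of an exceptional sequence, then $\HH\cap\BB$ is a heart of $\BB$. The inclusion has a left adjoint $L$ and a right adjoint $R$, and $\BB$ has Serre duality with $\t_\BB=R\t$, $\t_\BB^{-1}=L\t^{-1}$ and $\t_\BB L=R\t$. The functor $L$ sends projectives of $\HH$ to projectives of $\HH\cap\BB$.

Now let $\BB=F_0^\perp$ for a finite set $F_0$ of indecomposable projectives. Then $\HH_{F_0}=\HH\cap\BB$ is a Serre subcategory. For $M\in\HH$ we have $LM=M_{F_0}\oplus K[1]$, where $M_{F_0}$ is $M$ modulo the trace of $F_0$ and $K$ is projective in $\HH_{F_0}$. Each component $Q$ of the quiver of projectives is replaced by the components of $Q\setminus F_0$. Since $\t_\BB^-N=(\t^-N)_{F_0}$, and dually, we obtain the following.

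\begin{lemma}\label{lemma:Truncation}
Let $M\in\HH$ and $u\geq0$. Then $H^0(\t_\BB^{-u}LM)$ is a quotient of $((\t^-)^uM)_{F_0}$. If $M$ is regular and $u>0$, then $H^0(\t_\BB^uLM)$ is a subobject of $\t^uM$.
\end{lemma}

\section{Partial Sections}

A set $F$ of indecomposables is a \emph{partial section} if there is no path $\t^{-1}P\leadsto P'$ with $P,P'\in F$; that is, all light cone distances in $F$ are nonnegative. An \emph{$F$-heart} is a heart in which $F$ is projective. On the blocks meeting $F$ there are two extreme $F$-hearts. In $\HH^+(F)$, the objects of nonnegative degree are the successors of $F$. In $\HH^-(F)$, the objects of negative degree are the predecessors of $\t F$.

From now on $F$ is a finite partial section. An \emph{extension} of $F$ is a finite partial section containing $F$. We say $X$ is \emph{absorbable} (by $F$) if $X\in\la F'\ra$ for some extension $F'$. An indecomposable $X$ is \emph{$F$-regular} if, after suspending $X$, there are $P,P'\in F$ with paths
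$$\t^{-m}P\leadsto X\leadsto\t^mP'[1]\qquad\text{for all }m.$$
Then $X$ is regular of degree $0$ in every $F$-heart. The condition depends only on the components involved. For directing $X$ and $Z$, the object $X$ is $\{Z\}$-regular if and only if $Z$ is $\{X\}$-regular.

\begin{lemma}\label{lemma:Basic}
\begin{enumerate}
\item For $j\geq0$, the set $\t^{-j}F$ is generated by finitely many projectives of $\HH^+(F)$. If an indecomposable is absorbable, then so is every object of its component.
\item A finite sum of objects which are transjective in the same $F$-heart is absorbable.
\item If $X$ is directing and not $F$-regular, then some $\t^tX[i]$ can be added to $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Work in $\HH^+(F)$. For $P\in F$, the kernel $K$ of the universal map from $P$ to the injectives $\t F[1]$ is projective, and $\Hom(F,K)=0$. A path from $F$ to a projective consists of monomorphisms between projectives, so $K=0$. Thus $P$ has an injective resolution, and $\t^{-1}P$ is generated by projectives. Adding these to $F$ does not change $\HH^+(F)$, so we can iterate. The dual argument treats $\t F$. Auslander-Reiten triangles give the second claim, and (2) follows as well.

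(3) We may assume that the block of $X$ meets $F$, that $X$ is regular in both extreme hearts, and that it has degree $0$ in $\HH^+(F)$. As $X$ is not $F$-regular, it has positive degree in $\HH^-(F)$. Then $X[-1]$ is neither a successor of $F$ nor a predecessor of $\t F$, so it can be added.
\end{proof}

We call $(F,X)$ \emph{bad} if $X$ is indecomposable and not absorbable, and $F\not\perp X$. Our aim is to show that there are no bad pairs. A bad pair stays bad when $F$ is extended. Its object $X$ is regular in every $F$-heart, and we always suspend it so that it has degree $0$.

We call an object \emph{invisible} if it is orthogonal to every extension of $F$. By Lemma \ref{lemma:Basic}, this notion is stable under $\t$ and does not depend on the side on which orthogonality is tested. In particular, we may argue by duality. Given finitely many objects, we can extend $F$ so that each of them lies in $\la F\ra$ or is not absorbable, and each of them is invisible or not orthogonal to $F$. We then say that $F$ \emph{decides} them.

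Let $\HH$ be an $F$-heart and $F_0\subseteq F$. Let $\partial$ be the set of projectives $P_{F_0}$ of $\HH_{F_0}$, where $P\notin F_0$ lies in $F$ or is a neighbor of $F_0$.

\begin{lemma}\label{lemma:Transfer}
\begin{enumerate}
\item Every extension of $\partial$ in $F_0^\perp$ is contained in $LF'$ for some extension $F'$ of $F$. In particular, objects absorbable by $\partial$ are absorbable by $F$.
\item If $(F,X)$ is bad, then $(\partial',Y)$ is bad for some summand $Y$ of $LX$ and some extension $\partial'$ of $\partial$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction, we may assume $F_0=\{P\}$. Let $S$ be the top of $P$ and $I=\t P[1]$. Let $\HH'$ be a heart of $P^\perp$ in which the given extension is projective. Then $\rad P$ is projective and $I/S$ is injective in $\HH'$. Glue $\HH'$ with the standard heart of $\DD/P^\perp\cong D^b(k)$ as in \cite{BBD}. Since $LS=(\rad P)[1]$ and $RS=(I/S)[-1]$, the glued heart is the extension closure of $\HH'$ and $S$. For $M\in\HH'$, both $\RHom(S,M)$ and $\RHom(M,S)$ are concentrated in cohomological degree $1$. So the glued heart is hereditary.

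Testing against $S$ and $\HH'$ shows that $F$ is projective in it. If $Z$ is projective in $\HH'$, then $\Ext^1(Z,P)\cong\Ext^1(Z,S)$. Hence the universal extension of $Z$ by copies of $P$ is projective as well, and $L$ sends it to $Z$.

(2) We claim that every summand $Y$ of $LX$ satisfies $\partial\not\perp Y$ or $Y\not\perp\partial$. This is clear if $X\in F_0^\perp$. Otherwise $Y\not\perp P$ for some $P\in F_0$, which we choose minimal under inclusion. As $Y\perp\t P$, the Auslander-Reiten triangle ending in $P$ gives a neighbor $P'$ with either $P'\not\perp Y$, or $P'\subset P$ and $Y\not\perp P'$. In both cases $P'\notin F_0$, and we may replace $P'$ by $P'_{F_0}$; in the second case this uses minimality. This proves the claim.

Now extend $\partial$ so that it is orthogonal to no summand of $LX$, and try to absorb the summands one after another. By (1), this fails at some step.
\end{proof}

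\begin{proposition}\label{proposition:Wild}
Objects of a finite or wild directing component are never $F$-regular.
\end{proposition}

\begin{proof}
For a finite component this follows from the description of its block. Let $\bZ Q$ be wild, and choose a heart $\HH^*$ in which $Q$ is projective, with projectives $P_z$ and simples $S_z$. Choose a finite connected wild full subquiver $\Sigma$ of $Q$. It has a positive dimension vector $d$ with $(d,S_y)<0$ for all $y\in\Sigma$, and $d$ belongs to an indecomposable $T\in\HH^*$ \cite{Kac}. As $q(T)<0$, the object $T$ is regular in every heart.

Let $M$ be the sum of the $P_z$ with $z$ in or adjacent to $\Sigma$. The projective and injective resolutions of the simples show that $T\in\la M\ra$ and
\begin{equation}\label{equation:Growth}
[\t^{-1}T]-[T]=\sum_zc_z[P_z],\qquad c_z=-(d,S_z)>0,
\end{equation}
where $P_z$ runs through the summands of $M$.

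Suppose $\bZ Q$ is $F$-regular of degree $0$. As $\Hom(M,T)\neq0$, either $T$ has degree $0$ in $\HH^+(F)$ or it has degree $1$ in $\HH^-(F)$. These cases are dual, so we assume the first and work in $\HH^+(F)$.

Let $K$ be the kernel of the universal map $\t M\to M^b$. Since $\Ext^1(M\oplus\t M,M)=0$, we have $K\perp M$, and so $\chi(K,T)=0$. Also $\Ext^1(K,\t M)=0$. If $K\neq0$, then \eqref{equation:Growth} gives $\chi(K,\t T)<0$. This implies $\Hom(T,K)\neq0$, and hence $\Hom(T,\t M)\neq0$, contradicting the degrees in $\HH^*$. Thus $\t M\in\Sub M$, and the same argument applies to every $\t^tM$.

Some $P\in F$ precedes all of $\bZ Q$, so $\Hom(P,\t^tM)\neq0$ for all $t$ by Lemma \ref{lemma:Fac}. By \eqref{equation:Growth}, the integers $\hom(P,\t^tT)$ are then strictly decreasing in $t$, which is absurd.
\end{proof}

\section{Wings and Covers}

\subsection{Wings}
An exceptional object $E$ has a \emph{wing of size $n$} if $\t^jE\perp E$ for $1\leq j\leq n$. We write $E_t=\t^tE$. For $|t|\leq n$, the complex $\RHom(E,E_t)$ then vanishes unless $t=0,1$. We write $E_{[p,p')}$ for the uniserial iterated extension of $E_p,\dots,E_{p'-1}$. Serre duality gives
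\begin{equation}\label{equation:Arc}
(M,E_{[p,p')})=\chi(M,E_p)-\chi(M,E_{p'}).
\end{equation}

Let $S$ lie on the boundary of a component of type $A_\infty$. By reflections, we can orient any initial segment of $A_\infty$ linearly. Hence any finite set of translates of $S$ is simple in some heart, and $S$ has wings of all sizes.

The next lemma is the key to the paper.

\begin{lemma}\label{lemma:Key}
Let $w\geq0$, $r=2w+5$ and $l(w)=10r$. Let $E$ have a wing of size $2l(w)$, with $E_t\in\HH$ for $|t|\leq l(w)$. Let $U$ be an indecomposable proper subobject of $E$ such that $\Hom(U,E_t)=0$ for $w<|t|\leq l(w)$. Then $\t^{l(w)}U\notin\HH$.
\end{lemma}

\begin{proof}
Suppose otherwise, so that $\t^sU\subseteq E_s$ for $0\leq s\leq l(w)$. For $|t|\leq l(w)$ we have $\Ext^1(U,E_t)=0$. Indeed, it is a quotient of $\Ext^1(E,E_t)$, and for $t=1$ it is dual to $\Hom(E,U)=0$. Put
$$N=\sum_{|t|\leq w}\hom(U,E_t)\geq1,\qquad M=\bigoplus_{s=0}^{r-1}\t^sU,\qquad M'=\bigoplus_{t=w}^{w+4}E_{[t-r,t)}.$$
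Since $\chi(U,\t^jU)=-\chi(\t^{j-1}U,U)$, the sum computing $q(M)$ telescopes:
$$q(M)=\sum_{j=0}^{r-1}\chi(\t^jU,U)\leq\sum_{j=0}^{r-1}\hom(\t^jU,E)\leq N.$$
For $w\leq t\leq w+4$ we have $\chi(M,E_t)=N$ and $\chi(M,E_{t-r})=0$. By \eqref{equation:Arc}, $(M,M')=-5N$ and $q(M')=5$. So the class $v=2[M]+N[M']$ satisfies
$$q(v)\leq4N-5N^2<0.$$

Let $\CC$ be the closure under extensions and summands of the $\t^sU$ with $0\leq s<r$ and the $E_t$ with $|t|\leq r$. Each generator embeds in some $E_t$ with $|t|\leq r$. Hence $\Hom(\CC,\t^j\CC)=0$ for $4r\leq j\leq8r$. By Lemma \ref{lemma:Square} and descending induction on $j$, every indecomposable of $\CC$ has $h_j=0$ for $1\leq j\leq8r$. In particular, it is rigid.

Choose $Y\in\CC$ of class $v$ with $\dim\End Y$ minimal. There are no extensions between complementary summands of $Y$, since a nonsplit one would lower $\dim\End Y$. Thus $Y$ is rigid and $q(v)>0$, a contradiction.
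\end{proof}

\begin{corollary}\label{corollary:Banded}
Let $S$ lie on the boundary of a component of type $A_\infty$, and let $C$ have wings of all sizes. If $S\perp\t^tC$ for almost all $t$, then $\sum_t\chi(S,\t^tC)=0$.
\end{corollary}

\begin{proof}
We may assume $\Hom(S,C)\neq0$. Take a heart in which $\t^uS$ is simple for all $u$ in a long interval. On this interval, the degree of $\t^uC$ is $0$ or $1$ and is monotone, so it is constant on one half. Translate to the middle of that half. Then $S$ is a subobject of $C$, or $\t S$ is a quotient of $C[-1]$. By Lemma \ref{lemma:Key} or its dual, $C\cong S$ or $C\cong\t S[1]$. The sum is therefore $\pm(\chi(S,S)+\chi(S,\t S))=0$.
\end{proof}

\subsection{Covers}
A \emph{cover} of $E$ is the projective cover $Z$ of $E$ in a heart in which $E_{-1}$, $E$ and $E_1$ are simple. By Serre duality, the Auslander-Reiten triangle ending in $Z$ then has middle term $Z_1\oplus\t Z_{-1}$, where $Z_{\pm1}$ is the projective cover of $E_{\pm1}$. Moreover, $E=Z/Z_1$.

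\begin{lemma}\label{lemma:Expansion}
Let $E$ have a wing of size $n\geq3$. Put $\BB=E^\perp$ and $G=E_{[0,2)}\in\BB$.
\begin{enumerate}
\item We have $\t_\BB^jG=E_j$ for $-n\leq j<0$, and $\t_\BB^jG=E_{j+1}$ for $0<j\leq n$. In particular, $G$ has a wing of size $n-1$ in $\BB$.
\item A cover of $G$ in $\BB$ is a cover of $E$ in $\DD$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from $\t_\BB=R\t$, since $RE=G$ and $RE_1=0$.

(2) Let $\HH'$ be the given heart of $\BB\cong\DD/\la E\ra$, and glue it with the standard heart of $\la E\ra$ as in \cite{BBD}. For $M\in\HH'$ we have
$$E\perp M,\quad M\perp E_1,\quad\RHom(M,E)=\RHom(M,G),\quad\RHom(E_1,M)=\RHom(G,M).$$
So $M$ lies in the glued heart, and its intermediate extension is the kernel of the universal map $M\to E^d$. Since $G$ is simple, the universal map $M\to G^d$ is an epimorphism. That kernel is therefore an extension of $E_1^d$ by an object of $\HH'$.

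Thus the glued heart is the extension closure of $\HH'$, $E$ and $E_1$. By the displayed formulas, it is hereditary and the projectives of $\HH'$ remain projective. The object $E$ is simple. So are $E_1$ and $E_{-1}$, being the intermediate extensions of $G$ and $E_{-1}$.
\end{proof}

We fix $l_0=l(4)$.

\begin{proposition}\label{proposition:Cover}
Let $l\geq l_0+2$. Let $E$ be regular in $\HH$ with a wing of size $10l$, and let $P$ be an indecomposable projective with $\Hom(P,E)\neq0$. Then one of the following holds.
\begin{enumerate}
\item[(a)] For some $|a|\leq1$ there is an exact sequence $0\to U\to E_a\to V\to0$ with the following properties. The summands of $\t^{l_0}U$ have negative degree, those of $\t^{-l_0}V$ have positive degree, and $\Hom(E_t,V)=0$ for $3\leq|t|<l$.
\item[(b)] $\Hom(P,E_1)=0$, and $E$ is the cone of an irreducible morphism ending in $P$.
\item[(c)] $E$ has a cover whose component is finite, wild, or of type $D_\infty$.
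\end{enumerate}
\end{proposition}

\begin{proof}
Let $J=[-l,-2]\cup[3,l]$, and let $\BB$ consist of the $M$ with $M\perp E_t$ for all $t\in J$. Thus $\BB=\CC^\perp$ with $\CC=\la E_{t-1}\mid t\in J\ra$. It is reached from $\DD$ by $|J|$ steps as in Lemma \ref{lemma:Expansion}. The $\t_\BB$-orbit of $E$ contains the consecutive objects
$$E_{[-l-1,-1)},\quad E_{-1},\quad E_0,\quad E_1,\quad E_{[2,l+1)}.$$
If one of the middle three is not simple in $\HH\cap\BB$, apply Lemma \ref{lemma:Key} and its dual to the summands of a proper subobject and of its quotient. This gives (a).

Otherwise, a summand $Z$ of $LP$ is a cover of $E$ in $\BB$. Suppose $Z$ is orthogonal to the two outer objects. Then $Z\perp\CC$. Hence $Z$ is a summand of $P$, and $\t Z\in\BB$. So $Z\cong P$, the Auslander-Reiten triangles ending in $P$ agree in $\BB$ and $\DD$, and (b) holds.

In the remaining case, $\chi(Z,\t_\BB^jE)>0$ for $j=2$ or $j=-2$. The existence of a cover with such a property is invariant under translation, so we can undo the $|J|$ steps by Lemma \ref{lemma:Expansion}. We obtain a cover $Z_0$ of $E$ in $\DD$ with $\chi(Z_0,E_j)>0$ for some $0<|j|\leq2l$.

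Suppose (c) fails. Then all Auslander-Reiten triangles in the component of $Z_0$ have at most two middle terms. The sectional path $Z_1\to Z_0\to Z_{-1}$ continues in both directions with triangles $Z_{i+1}\to Z_i\to E_i$, possibly until it reaches zero. If $Z_i=0$ for some $i$ between $0$ and $j$ (inclusive), then $[Z_0]$ equals $[E_{[0,i)}]$ or $-[E_{[i,0)}]$, and $\chi(Z_0,E_j)\leq0$. Otherwise $Z_j$ is exceptional, whereas \eqref{equation:Arc} gives $q(Z_j)=1+\chi(Z_0,E_j)$. Both are contradictions.
\end{proof}

We record a fact about components of type $D_\infty$. Let $Y$ be a branch vertex, with Auslander-Reiten triangle $\t Y\to N\oplus N'\oplus Y_1\to Y$, where $N$ and $N'$ are leaves. The triangles at the leaves identify the cone $C$ of $Y_1\to Y$ with the cones of $\t N\to N'$ and of $\t N'\to N$. It follows that the cones of all irreducible maps along the tail are translates of $C$, and that
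\begin{equation}\label{equation:D}
2[C]=[N\oplus N']-[\t(N\oplus N')].
\end{equation}

\begin{proposition}\label{proposition:Zero}
Let $S$ lie on the boundary of a component of type $A_\infty$, and let $X$ be directing. Then $\Hom(\t^tS,X)=0$ for some $t$.
\end{proposition}

\begin{proof}
Suppose not, and put $E=S[1]$. Then $\Hom(X,E_t)\neq0$ for all $t$, so $E$ is regular in $\HH^+(\{X\})$. We apply Proposition \ref{proposition:Cover} in this heart to $X$ and translates of $E$. Case (b) cannot occur.

We show that (a) fails for some translate. By Lemma \ref{lemma:Basic}, there is a projective $P$ with $\t^{-j}X\in\la P\ra$ for $0\leq j\leq2l_0$. Choose integers $t_0,\dots,t_b$, where $b=\hom(X,P)$, at mutual distances at least $l_0+5$. Choose $l$ much larger than all these distances.

Suppose (a) holds for each $E_{t_i}$. As $\Hom(X,\t^{l_0}U)=0$, some summand $V_i$ of $V$ has $\Hom(X,\t^{l_0}V_i)\neq0$. Write $V_i=\t^sI_i$, where $0\leq s<l_0$ and $I_i=\t Y_i[1]$ is injective. Serre duality gives $\Hom(Y_i,\t^{-l_0-s}X)\neq0$, so $\Hom(Y_i,P)\neq0$. By our choice of heart, also $\Hom(X,Y_i)\neq0$. Since $I_i$ is a quotient of $E_{t_i+a-s}$, the last condition in (a) gives $\Hom(Y_i,Y_j)\cong\Hom(I_i,I_j)=0$ for $i\neq j$.

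A finite set of indecomposable projectives spans a path category. Hence nonzero composites $X\to Y_i\to P$ are linearly independent, contradicting the definition of $b$.

Thus $E$ has a cover $Z$ as in (c). If $X$ is not $\{Z\}$-regular, add some $X'=\t^tX[i]$ to $\{Z_{-1},Z,Z_1\}$. In a corresponding heart $\rad Z=Z_1$, so $E$ is the top of $Z$. Then $X'\perp E$ if $X'\not\cong Z$, and $X'\perp E_1$ if $X'\cong Z$. This is a contradiction.

So $X$ is $\{Z\}$-regular, and the component of $Z$ has type $D_\infty$ by Proposition \ref{proposition:Wild}. The integers $\chi(\t^u(N\oplus N'),X)$, for $u\in\bZ$, have constant sign. By \eqref{equation:D} they are strictly monotone, which is impossible.
\end{proof}

\subsection{Mixed objects}
A regular object $X\in\HH$ is \emph{mixed} if its Auslander-Reiten sequence has the form
$$0\to\t X\to X_1\oplus Y\to X\to0$$
with $X_1,Y\neq0$, where $X_1\to X$ is a monomorphism and $\t X\to X_1$ is an epimorphism. The cokernel $W$ and the kernel $U$ of $\t X\to X_1\to X$ are the \emph{ends} of $X$.

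\begin{lemma}\label{lemma:Ends}
Let $X$ be mixed with regular ends, and let $h_j(X)=0$ for $1\leq j\leq n$, where $n\geq2$. Assume a projective $P$ maps nontrivially to a translate of $W$. Then either $W$ has wings of all sizes, or $\Hom(\t W,W)=0$ and $h_j(W)=0$ for $1\leq j\leq n$. The first holds if $X$ lies in a component of type $A_\infty^\infty$.
\end{lemma}

\begin{proof}
Put $\ell=\hom(P,-)$ and $X_0=X$. Suppose $X_1$ is decomposable. Adding up the Auslander-Reiten sequences ending in its summands gives $\ell(\t X_1)+\ell(X_1)\geq2\ell(\t X_0)$. But $\ell(X_1)\leq\ell(\t X_0)$, so $\ell(\t W)=0$. The same holds for all translates, a contradiction. So $X_1$ is indecomposable.

As $X_1$ is a quotient of $\t X_0$ and a subobject of $X_0$, we have $h_{j+1}(X_1)\leq h_j(X_0)$. Lemma \ref{lemma:Square} then gives $h_1(X_1)=0$. The sequence ending in $X_1$ has middle term $\t X_0\oplus X_2$, and $X_1$ is again mixed unless $X_2=0$.

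Continuing, we obtain exceptional objects $X_0\supset X_1\supset\cdots$ with $X_i/X_{i+1}=\t^iW$. Each $X_{i+1}$ is a proper quotient of $\t X_i$, and $h_j(X_i)=0$ for $1\leq j\leq n$. If the chain stops, its last term is a translate of $W$. The middle term $G$ of its sequence is rigid and indecomposable. As $\dim\End G=1+\hom(\t W,W)$, the second alternative holds.

Assume the chain is infinite, and translate so that $\ell(W)>0$. We show by induction on $j$ that $\hom(X_{i+j},X_i)=1$ for $i\geq j$.

For $i\geq j-1$, the space $\Hom(\t X_{i+j-1},\t X_i)$ is spanned by a monomorphism. So $\Hom(X_{i+j},\t X_i)=0$, that is, $\Ext^1(X_i,X_{i+j})=0$. A nonzero map $X_{i+j}\to X_i$ is therefore a monomorphism or an epimorphism. Applying $\ell\circ\t^{-i}$ excludes an epimorphism.

Now let $i\geq j$. All nonzero maps $\t X_{i+j-1}\to\t X_{i-1}$ are monomorphisms, so $\Hom(X_{i+j},\t X_{i-1})=0$. Every map $X_{i+j}\to X_i$ thus factors through $X_{i+1}$, which completes the induction.

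For large $i$, it follows that $\RHom(X_{i+a},X_{i+b})$ is spanned by the inclusion if $a\geq b$, and vanishes if $a<b$. Hence $\t^jW\perp W$ for all $j\geq1$, and $W$ is exceptional.
\end{proof}

\section{Absorption of Directing Objects}

In a directing component of type $A_\infty^\infty$, or on the tail of one of type $D_\infty$, we label the objects as $X_{s,t}$. Here $(s,t)$ runs through $\bZ^2$ or a half-plane $t\geq s$. We have $\t X_{s,t}=X_{s+1,t+1}$, and there are irreducible maps
$$X_{s+1,t}\to X_{s,t}\leftarrow X_{s,t+1}$$
with cones $C_s$ and $C'_t$. Each family of cones is a $\t$-orbit, and in type $D_\infty$ the two orbits coincide. If the component lies in $\HH$, then the cones have degree $0$ or $1$, according as the map is a monomorphism or an epimorphism.

\begin{proposition}\label{proposition:Epi}
Let $X=X_{s,t}$ be $F$-regular. If $X$ is not mixed with regular ends in some $F$-heart $\HH$, then $X$ is absorbable. This always applies in type $D_\infty$.
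\end{proposition}

\begin{proof}
The degrees of the cones are nonincreasing in the index. By assumption, it is not the case that one family always has degree $0$ and the other always has degree $1$. Up to duality, both families therefore have degree $1$ for very negative indices. After translating, there is an epimorphism $X\to\t^{-1}X$. Hence
$$\delta(P)=\lim_{u\to\infty}\hom(P,\t^{-u}X)$$
defines an additive function on the quiver of projectives. It vanishes on finite and wild components.

We show that it also vanishes on components of type $A_\infty$. Let $S$ be the projective on the boundary of such a component. The function $f(s,t)=\hom(S,X_{s,t})$ is a sum of a function of $s$ and a function of $t$, with increments $-\chi(S,C_s)$ and $-\chi(S,C'_t)$. We claim that each of these two functions attains its infimum at $-\infty$. This is clear for a family which always has degree $1$.

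Otherwise the family is transjective; say $C_0$ is injective. The $C_s$ with $s\geq0$ are the factors of an infinite descending chain of regular objects. The $C_s[-1]$ with $s<0$ are the kernels in an infinite chain of epimorphisms. (In type $D_\infty$, use the two families in turn.) Hence $S\perp C_s$ for almost all $s$, and $\sum_{s\geq0}\hom(C_s,C_0)<\infty$.

For $j\geq1$ and $s\geq0$, a nonzero map $C_{s+j}\to C_s$ cannot factor through a regular object, so it is an epimorphism. Composing translates of such a map would make the last sum infinite. Thus $C_0$ has wings of all sizes. By Corollary \ref{corollary:Banded}, the increments have total sum zero. They are first nonnegative and then nonpositive, so the claim follows.

Consequently $\hom(S,\t^uX)\geq\delta(S)$ for all $u\in\bZ$, and Proposition \ref{proposition:Zero} gives $\delta(S)=0$.

Add to $F$ the branch vertices of the components of type $D_\infty$ which it meets. Pass to $\BB=F^\perp$ and write $LX=T\oplus K[1]$. The object $T$ is rigid and has $\t_\BB^-T$ as a quotient. So $\lim_u\hom(-,(\t_\BB^-)^uT)$ is an additive function, and it is bounded by $\delta$ by Lemma \ref{lemma:Truncation}. On each component meeting $\partial$, either $\delta=0$, or $\delta$ is bounded and the quiver has type $A_m$ or $A_\infty$. Hence the new function vanishes on $\partial$.

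Take $u$ so large that $T'=(\t_\BB^-)^uT$ has $\Hom(\partial,T')=0$. Since $X$ is directing, $LX$ is projective in some heart of $\BB$. Thus $\Hom(T',\t_\BB K[1])=0$, that is, $\Hom(K,T')=0$.

By Lemma \ref{lemma:Fac}, there is a heart of $\BB$ obtained from $\HH_F$ by replacing $\Fac T'$ with $(\Fac T')[-1]$. In it, $\partial$ and $K$ are still projective. Each summand $Y$ of $T$ is transjective in it, since $\t_\BB Y$ has degree at most $0$ and $\t_\BB^{-u}Y$ has positive degree. Lemmas \ref{lemma:Basic} and \ref{lemma:Transfer} finish the proof.
\end{proof}

Put $n_0=10(l_0+2)$.

\begin{corollary}\label{corollary:Wing}
If $E$ has a wing of size $n_0$, then $(F,E)$ is not bad.
\end{corollary}

\begin{proof}
Suppose it is bad, and apply Proposition \ref{proposition:Cover} in an $F$-heart. In cases (a) and (b), $E$ is absorbable by Lemma \ref{lemma:Basic}. In case (c), the cover is absorbable by Lemma \ref{lemma:Basic} and Propositions \ref{proposition:Wild} and \ref{proposition:Epi}. Hence so is $E$.
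\end{proof}

\begin{proposition}\label{proposition:Directing}
If $(F,X)$ is bad, then $X$ is not directing.
\end{proposition}

\begin{proof}
A component of type $A_\infty$ is generated by its boundary. The previous results therefore show:
\begin{itemize}
\item[($*$)] if $(F,X)$ is bad and $X$ is directing, then its component has type $A_\infty^\infty$, and $X$ is mixed with regular ends in every $F$-heart.
\end{itemize}
Let $(F,X)$ be such a pair. Extend $F$ to decide $C_0$ and $C'_0$, and fix an $F$-heart $\HH$. Say the $C_s$ have degree $0$. For $P$ in a component containing projectives,
$$\hom(P,X_{s,t})=\delta(P)+\alpha(s)+\beta(t).$$
Here $\alpha$ is nonincreasing and zero for $s\gg0$, the function $\beta$ is nondecreasing and zero for $t\ll0$, and $\delta\geq0$ is $\t$-invariant and additive. In particular,
\begin{equation}\label{equation:Convex}
\hom(P,X)\leq\hom(P,\t^{-u}X)+\hom(P,\t^{u'}X)\qquad(u,u'\geq0).
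\end{equation}
By Proposition \ref{proposition:Zero}, $\delta$ can be nonzero only on components of type $A_\infty^\infty$ or $D_\infty$.

First, assume $\delta=0$ on $F$. Then one family of cones is not orthogonal to $F$; by duality, let it be $(C_s)$. By Lemma \ref{lemma:Ends} and Corollary \ref{corollary:Wing} it is absorbable, so $C_0\in\la F\ra$. For $s\gg0$ and $t\ll0$, the irreducible map $X_{s+1,t}\to X_{s,t}$ lies in $\HH_F$. Its cokernel $C_s$ is transjective there by Lemma \ref{lemma:Truncation}, because $(C_0)_F=0$.

Add to $\partial$ the projective in the orbit of $C_s[-1]$. It is not orthogonal to the component of $X_{s,t}$ in $F^\perp$. By ($*$), this component is absorbable. By Lemma \ref{lemma:Transfer}, so is $X$, a contradiction.

Next, assume $b=\delta(P)>0$ for some $P\in F$. In type $D_\infty$ we may take $P$ to be the branch vertex. Replace $X$ by $X_{s,t}$ with $s\gg0$ and $t\ll0$. Then $\hom(P',\t^uX)\leq b$ whenever $|u|\leq b+3$ and $P'$ is a projective at distance at most $b+1$ from $P$.

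In $\BB=P^\perp$, Lemma \ref{lemma:Transfer} gives a bad pair $(\partial',Y)$, where $Y$ is a summand of $LX$ and hence directing. As $\Hom(Y,P[1])\neq0$, some summand $S$ of $L\t^{-1}P$ maps nontrivially to $Y$. This $S$ is a translate of the image of a neighbor of $P$. That neighbor is not a leaf, since a leaf would span a block of $\BB$. So $S$ lies on the boundary of a component of type $A_\infty$.

Put $g(u)=\chi(S,\t_\BB^{-u}Y)$. Since $Y$ is regular in a $\partial'$-heart, $g\geq0$. Let $P'$ lie at distance $b+1$ from $P$ in the direction of $S$. The class of $LP'$ is a sum of $b+1$ consecutive translates $\t_\BB^iS$ with $|i|\leq b+2$. Apply Lemma \ref{lemma:Truncation} with exponents $\pm(b+3)$. On each side of $0$, we find $b+1$ consecutive values of $g$ with sum at most $b$. Thus $g$ has a zero on each side of $0$, while $g(0)>0$. By ($*$), this contradicts \eqref{equation:Convex} for $Y$.
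\end{proof}

\section{Existence of Absorbing Sections}

We now turn to arbitrary objects. Put $n=n_0+1$ and $h=h_1+\dots+h_n$.

\begin{lemma}\label{lemma:Monotone}
Let $X\in\HH$ be regular, let $P$ be an indecomposable projective, and let $Y$ be an indecomposable summand of $LX$ in $\BB=P^\perp$. For $j\geq1$, the number $h_j(Y)$, computed in $\BB$, is at most the dimension of
$$\{g:\t^{1-j}X\to\t X\mid\Hom(P,g)=0\}.$$
\end{lemma}

\begin{proof}
If $Y$ is directing, then $h_j(Y)=0$. Otherwise $Y$ is a regular summand of $X_P$, and $Y'=\t_\BB^{1-j}Y$ is a quotient of $(\t^{1-j}X)_P$. Hence
$$h_j(Y)=\dim\Ext^1(Y,Y')\leq\dim\Ext^1(X,Y')\leq\dim\Ext^1(X,(\t^{1-j}X)_P).$$
The last space is dual to the one in the statement.
\end{proof}

\begin{proposition}\label{proposition:Descent}
If there is a bad pair in some category, then there is one with $h(X)=0$.
\end{proposition}

\begin{proof}
Choose a bad pair with $h(X)$ minimal over all categories. Let $1\leq j\leq n$ and $g:\t^{1-j}X\to\t X$. By Lemmas \ref{lemma:Transfer} and \ref{lemma:Monotone}, we have $\Hom(P,g)=0$ for every $P$ in every extension of $F$. Extend $F$ so that it is orthogonal to none of the $\t^iX$ with $|i|\leq n$. Then no such $g$ is a monomorphism or an epimorphism. By Lemma \ref{lemma:Square}, it suffices to prove $h_n(X)=0$.

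Put $X'=\t^{1-n}X$, and suppose $g:X'\to\t^nX'$ is nonzero. In an $F$-heart, choose indecomposable summands $K$ of $\ker g$ and $C$ of $\operatorname{coker}g$ which are not orthogonal to $F$.

We claim that $(F,K)$ and $(F,C)$ are bad. Let $F'$ be an extension. In an $F'$-heart, $K$ and $C$ still have degree $0$, so they are still summands of the kernel and the cokernel. The image $I$ of $g$ satisfies $F'\perp I$. If $\t^{-1}K\in\la F'\ra$, then $\Ext^1(I,K)=0$, and $K$ splits off $X'$. If $C\in\la F'\ra$, then $C$ splits off $\t^nX'$. Both are impossible, which proves the claim. In particular, $K$ and $C$ are regular.

Let $a+b=n+1$ with $a,b\geq1$. As $C$ is a quotient of $\t^nX'$ and $K\subseteq X'$, we have
$$h_a(C)+h_b(K)\leq\hom(\t^{n-a}X',C\oplus K[1])\leq\hom(\t^{n-a}X',\operatorname{cone}g)\leq h_a(X)+h_b(X).$$
For $a=n$ the last inequality is strict, because $g\neq0$. Summing gives $h(C)+h(K)<2h(X)$, contradicting minimality.
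\end{proof}

\begin{proposition}\label{proposition:Mixed}
Let $(F,X)$ be bad with $h(X)=0$. Then $\Hom(\t X,X)\neq0$. Moreover, after extending $F$, the object $X$ is mixed with invisible ends.
\end{proposition}

\begin{proof}
By Proposition \ref{proposition:Directing}, $X$ is not directing. By Corollary \ref{corollary:Wing}, there is a least $j$ with $1\leq j<n$ and $\Hom(\t^jX,X)\neq0$.

Suppose $j\geq2$. Then $\Ext^1(X,\t^jX)=0$, so up to duality there is an epimorphism $X\to\t^{-j}X$. The objects $X,\dots,\t^{1-j}X$ are the simples of an exact abelian subcategory of type $A_j$. Its projective generator $T$ is rigid and has $X$ as a summand. The class $\Fac T$ is closed under extensions and contains $\t^{-i}X$ for $0\leq i\leq j$, so it contains $\t^{-1}T$. By Lemma \ref{lemma:Fac}, $X$ is directing, a contradiction. This proves the first claim.

The middle term of the Auslander-Reiten sequence ending in $X$ is rigid, and its endomorphism ring has dimension $1+\hom(\t X,X)$. So it decomposes as $X_1\oplus Y$. Extend $F$ so that $F\not\perp\t X$ and $F$ decides the cones of $X_1\to X$ and $Y\to X$. Fix an $F$-heart. If these two maps were both monomorphisms or both epimorphisms, then so would be $\t X\to X_1\to X$, and $X$ would be directing. Thus $X$ is mixed, with ends $W$ and $U$.

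Suppose $W\in\la F\ra$. Then the rigid object $T=(\t X)_F$ maps onto $X_F$, and hence onto its inverse translate in $\HH_F$. By Lemma \ref{lemma:Fac}, all summands of $L\t X$ are directing. This contradicts Lemma \ref{lemma:Transfer} and Proposition \ref{proposition:Directing}. So $W$ is not absorbable, and dually neither is $U$. In particular, both are regular.

If $W$ were not invisible, then $(F,W)$ would be bad. By Lemma \ref{lemma:Ends}, this contradicts either Corollary \ref{corollary:Wing} or the first claim. Dually, $U$ is invisible.
\end{proof}

\begin{theorem}\label{theorem:Main}
There are no bad pairs. If $\DD$ is connected and $F$ is a nonempty finite partial section, then every object of $\DD$ is absorbable.
\end{theorem}

\begin{proof}
Suppose a bad pair exists. By Propositions \ref{proposition:Descent} and \ref{proposition:Mixed}, there is one in which $h(X)=0$ and $X$ is mixed with invisible ends. For such a pair, $\chi(-,X)$ is $\t$-invariant on the components meeting $F$, so $(-,X)$ vanishes on them. Choose such a pair and $P\in F$ with $a=\hom(P,X)>0$ as small as possible. Put $\BB=P^\perp$ and consider the triangle
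$$P^a\to X\xrightarrow{\ \pi\ }LX\to P^a[1].$$

The left almost split map out of $X$ has two components $u_1$ and $u_2$, whose cocones $V_1$ and $V_2$ are invisible. Factor $\pi$ through this map. By adjunction, we get $1=e_1+e_2$ in $\End LX$, where $e_i\pi$ vanishes on $V_i$. Fitting's lemma gives $LX=Y'\oplus Y''$, with $e_1$ invertible on $Y'$ and $e_2$ invertible on $Y''$. Since $V_i\perp P$, the map $\pi$ is nonzero on both $V_i$. Hence $V_2$ maps nontrivially to an indecomposable summand $Y_1$ of $Y'$, and $V_1$ to an indecomposable summand $Y_2$ of $Y''$. By Lemma \ref{lemma:Transfer}, neither $Y_i$ is absorbable by $\partial$.

Let $G=RP$ be the middle term of the Auslander-Reiten triangle ending in $P$, and put $C=\t_\BB^{-1}G=L\t^{-1}P$. The summands of $C$ are translates of objects of $\partial$. The triangle above shows that $\RHom(C,LX)=\RHom(\t^{-1}P,LX)$ is concentrated in degree $0$ and has dimension $2a$. Every summand of $LX$ contributes, since it maps nontrivially to $P[1]$.

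Thus each $Y_i$ is bad for an extension of $\partial$, and $h(Y_i)=0$ by Lemma \ref{lemma:Monotone}. Proposition \ref{proposition:Mixed} and the minimality of $a$ give $(G,Y_i)=0$ and $\hom(C,Y_i)\geq a$. Therefore $LX=Y_1\oplus Y_2$, and $(G,LX)=0$. On the other hand,
$$(G,LX)=(G,X)-a(G,P)=-a\dim\End G.$$
This is nonzero, because $P$ does not span a block. We have reached a contradiction.

Now let $\DD$ be connected. Any indecomposable is joined to $F$ by a finite chain of nonzero maps in either direction. Using the first claim and Lemma \ref{lemma:Basic}, we absorb the members of this chain one after another. The summands of an arbitrary object are absorbed in turn.
\end{proof}

\section{Application to Thread Quivers}

In this section $\DD$ is connected. We use the main theorem of \cite{Thread}: an Ext-finite hereditary category with Serre duality and enough projectives is equivalent to $\rep_kQ$ for a strongly locally finite thread quiver $Q$. Its category of projectives is then the path category $kQ$.

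\subsection{Linear and Dynkin blocks}
A finite partial section $F$ spans the path category of a finite acyclic quiver $Q_F$, and $\la F\ra$ is its derived category. For $W\subseteq F$, the blocks of $W^\perp\cap\la F\ra$ correspond to the components of $Q_F\setminus W$. For $W\neq\emptyset$, the proof of Lemma \ref{lemma:Transfer} shows that every block of $W^\perp$ meets $\partial$. So there are finitely many blocks, and Theorem \ref{theorem:Main} applies to each.

We call a block \emph{linear} if all its connected finite partial sections have type $A$, and \emph{Dynkin} if they all have Dynkin type. Let $\NN(W)$ be generated by $W$ and the Dynkin blocks of $W^\perp$. Perpendicular categories are formed block by block, and those of Dynkin blocks have Dynkin blocks. Hence
\begin{equation}\label{equation:Monotone}
\la W\ra\subseteq\la W'\ra\quad\Longrightarrow\quad\NN(W)\subseteq\NN(W').
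\end{equation}

\begin{lemma}\label{lemma:Linear}
In a linear block, every nonempty finite partial section has an extension $F$ with the following property. The block is generated by the indecomposables $Y$ with $\Hom(F,Y)\neq0\neq\Hom(Y,F)$.
\end{lemma}

\begin{proof}
We may assume that the given partial section is connected, and so is a line. Let $Z$ be one of its ends. If $Z$ has a further Auslander-Reiten neighbor $Z'$ on the outer side, choose it with irreducible maps $\t Z'\to Z\to Z'$. Let $S$ be the cone of $\t Z'\to Z$.

In every sufficiently large subcategory $\la F'\ra$ of type $A_m$, the object $S$ is where the sectional path starting with $Z\to Z'$ meets the boundary of $\bZ A_m$. By Theorem \ref{theorem:Main}, these subcategories exhaust the block. So $S$ can be added. Doing this at both ends gives $F$.

A sufficiently large connected extension of $F$ is a line with the same ends. Its new vertices therefore subdivide arrows of $Q_F$, and Theorem \ref{theorem:Main} gives the result.
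\end{proof}

A \emph{branch vertex} is a vertex of valency at least three.

\begin{lemma}\label{lemma:Branch}
A path $Y_0\to\dots\to Y_m$ in a quiver of projectives has at most $\hom(Y_0,Y_m)+\hom(\t Y_0,Y_m)$ interior branch vertices.
\end{lemma}

\begin{proof}
Apply $g=\hom(Y_0,-)$ to the Auslander-Reiten triangle starting in $Y_i$. We have $g(Y_{i+1})\geq g(Y_i)$, and sectional paths have nonzero composition. So $g(\t^{-1}Y_i)\geq g(\t^{-1}Y_{i-1})$ for $0<i<m$, with strict inequality at branch vertices. Finally, $g(\t^{-1}Y_{m-1})\leq g(Y_m)+g(\t^{-1}Y_m)$.
\end{proof}

\subsection{Derived equivalences}
The next theorem contains the only nontrivial implication of Theorem \ref{theorem:Introduction}. If $\DD$ is countably generated, it follows at once from Theorem \ref{theorem:Main}. In general, we show that countably many extensions still suffice.

\begin{theorem}\label{theorem:Thread}
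Let $\DD$ be connected and let $F_0$ be a nonempty finite partial section. Then some $F_0$-heart is equivalent to $\rep_kQ$ for a strongly locally finite thread quiver $Q$.
\end{theorem}

\begin{proof}
Using Theorem \ref{theorem:Main} and Lemma \ref{lemma:Transfer}, choose extensions $F_0\subseteq F_1\subseteq\cdots$ as follows.
\begin{enumerate}
\item $\t^{\pm1}F_m\subseteq\la F_{m+1}\ra$.
\item For every $W\subseteq F_m$ and every block $\CC$ of $W^\perp$, the images of $F_m\setminus W$ in $\CC$ lie in a single block of $W^\perp\cap\la F_{m+1}\ra$. This block is nonlinear if $\CC$ is, and non-Dynkin if $\CC$ is.
\item In every linear block of $F_m^\perp$, the image of $F_{m+1}$ contains a set as in Lemma \ref{lemma:Linear}.
\end{enumerate}
The union $F_\infty$ is a partial section. By (1), $\la F_\infty\ra$ is stable under $\t$. So by \cite{Thread}, $F_\infty$ spans the path category of a strongly locally finite thread quiver $Q_\infty$. By (2), $Q_\infty$ is connected. Moreover, for finite $W\subseteq F_\infty$, the blocks of $W^\perp$ in $\DD$ correspond to the components of $Q_\infty\setminus W$. This correspondence respects being linear or Dynkin.

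We claim that $\DD=\bigcup_m\NN(F_m)$. This is clear if $Q_\infty$ has finitely many branch vertices. Otherwise, each branch vertex lies in a wild component or is a fork with two leaves. Fix a branch vertex $P_0$ of the first kind. Let $W(r)$ be the finite set of branch vertices of the first kind which are joined to $P_0$ by a walk meeting at most $r$ branch vertices. A component of $Q_\infty\setminus W(r)$ adjacent to $W(r-1)$ is a line, possibly ending in a fork. So it is Dynkin.

Let $X\in\DD$, and choose a connected extension $F^*$ of $\{P_0\}$ with $X\in\la F^*\ra$. Put
$$K=|F^*|+\sum_{Z,Z'\in F^*}\bigl(\hom(Z,Z')+\hom(\t Z,Z')\bigr),\qquad W=W(K+2).$$
By Proposition \ref{proposition:Wild}, we can add to $F^*$ a set $W^*$ consisting of one suspended translate of each object of $W$.

Take $m$ large. Let $F'$ be any connected extension of $F_m$ such that $\la F'\ra$ contains $F^*$, $\t F^*$, and sufficiently many translates of $W$. In $\la F'\ra$, the set $F^*\cup W^*$ extends to a section $\Sigma$ of $\bZ Q_{F'}$. The graphs of $\Sigma$ and $Q_{F'}$ agree, and $W^*$ occupies the same vertices as $W$.

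By Lemma \ref{lemma:Branch}, each $Z\in F^*$ is joined to $P_0$ in this graph by a walk meeting at most $K$ branch vertices. The vertices of $W$ have the same neighbors in $Q_{F'}$ as in $Q_\infty$. Between consecutive vertices of $W$, the walk stays within one block of $W^\perp$. By induction, the $i$th vertex of $W$ on the walk lies in $W(i)$. Hence $Z$ lies in $W^*$ or in a Dynkin component of $\Sigma\setminus W^*$.

The categories $\la F'\ra$ exhaust $\DD$. So the image of $Z$ in $(W^*)^\perp$ is zero or lies in a Dynkin block. Therefore $X\in\NN(W^*)$. Since $W^*\subseteq\la F_m\ra$ for large $m$, the claim follows from \eqref{equation:Monotone}.

A Dynkin component of $Q_\infty\setminus F_m$ has at most one branch vertex, which lies in a later $F_{m'}$. Hence $\DD$ is generated by the sets $F_m$ and the linear blocks of the categories $F_m^\perp$.

Let $\HH$ be an $F_\infty$-heart. By (3), each linear block of $F_m^\perp$ is generated by subobjects $Y$ of objects $P_{F_m}$ with $P\in F_{m+1}$. The preimage of $Y$ in $P$ is projective, so $Y$ has a projective resolution in $\HH$. Thus the projectives of $\HH$ generate $\DD$. It follows that $\HH$ has enough projectives, and \cite{Thread} completes the proof.
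\end{proof}

We end by returning to ordinary quivers.

\begin{corollary}\label{corollary:NoTails}
Let $\AA$ be connected, and suppose its quiver of projectives has a component $Q$ without tails. Then $\AA$ is derived equivalent to $\rep_k(Q')^\circ$ for a strongly locally finite section $Q'$ of $\bZ Q$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{theorem:Thread} to a vertex $P$ of $Q$. In the resulting connected thread quiver, a thread arrow contributes a tail to the component of each of its endpoints. The component of $P$ has the same graph as $Q$, so it meets no thread arrow. It is therefore the whole thread quiver, and it is a section of $\bZ Q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} M.~Auslander, I.~Reiten and S.~O.~Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem{BBD} A.~A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

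\bibitem{Quiver} C.~F.~Berg and A.-C.~van Roosmalen, \emph{The quiver of projectives in hereditary categories with Serre duality}, arXiv:0801.1461.

\bibitem{Preprojectives} C.~F.~Berg and A.-C.~van Roosmalen, \emph{Hereditary categories with Serre duality which are generated by preprojectives}, arXiv:1004.1653.

\bibitem{Thread} C.~F.~Berg and A.-C.~van Roosmalen, \emph{Representations of thread quivers}, arXiv:1003.1317.

\bibitem{ChKr} X.-W.~Chen and H.~Krause, \emph{Expansions of abelian categories}, arXiv:1009.3456.

\bibitem{HPR} D.~Happel, U.~Preiser and C.~M.~Ringel, \emph{Vinberg's characterization of Dynkin diagrams using subadditive functions with application to DTr-periodic modules}, Lecture Notes in Math. \textbf{832}, Springer, 1980, 280--294.

\bibitem{HaRe} D.~Happel and I.~Reiten, \emph{Directing objects in hereditary categories}, Contemp. Math. \textbf{229} (1998), 169--179.

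\bibitem{HaRi} D.~Happel and C.~M.~Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. \textbf{274} (1982), 399--443.

\bibitem{Kac} V.~G.~Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. \textbf{56} (1980), 57--92.

\bibitem{ReVdB} I.~Reiten and M.~Van den Bergh, \emph{Noetherian hereditary abelian categories satisfying Serre duality}, J. Amer. Math. Soc. \textbf{15} (2002), 295--366.

\bibitem{Directed} A.-C.~van Roosmalen, \emph{Classification of abelian hereditary directed categories satisfying Serre duality}, Trans. Amer. Math. Soc. \textbf{360} (2008), 2467--2503.

\bibitem{Numerical} A.-C.~van Roosmalen, \emph{Numerically finite hereditary categories with Serre duality}, Trans. Amer. Math. Soc. \textbf{368} (2016), 7189--7238.

\end{thebibliography}

\end{document}
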